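\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The wavemaker problem for the Boussinesq equation]{Global well-posedness of the wavemaker problem for the Boussinesq equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The initial value problem for the ``bad'' Boussinesq equation is ill-posed. We prove that its wavemaker problem on the half-line is nevertheless globally well-posed, with a single boundary condition. For zero initial data and any smooth compatible Dirichlet datum $g$, of any size, there is exactly one Schwartz class solution. It exists for all time, depends continuously on $g$, and obeys $\sup|u|\le C(1+\sup|g|+\sup|g'|^{1/2})$. The solution and the three unknown boundary values are given by a Fredholm determinant, which is built from the solution of a scalar Volterra equation.
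\end{abstract}

\maketitle

\section{Introduction}

Boussinesq's model \cite{B} for long water waves in a channel is
\begin{equation}\label{bq}
u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}.
\end{equation}
It has a Lax pair \cite{Z}, but a Fourier mode of large wave number $\xi$ grows like $e^{\xi^2t}$, whence the name ``bad'' Boussinesq equation. Solutions can blow up, both on an interval \cite{KL} and on the line \cite{CL,Cblow}. On the line, Charlier and Lenells \cite{CL,CLsol} obtained global solutions by requiring the unstable nonlinear Fourier modes of the initial data to vanish.

On the half-line $x\ge0$, Charlier \cite{C} showed that a given solution can be reconstructed from its initial data and the four boundary values $\partial_x^ju(0,t)$, $j=0,1,2,3$, through a $3\times3$ Riemann--Hilbert problem. That theorem assumes that the solution exists, that it has no solitons, and that it is generic. It leaves open which boundary values may be prescribed, whether a solution then exists and for how long, and how the other boundary values are to be found.

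In this paper we answer these questions for the wavemaker problem, in which the fluid starts from rest and is driven at the end of the channel:
\begin{equation}\label{data}
u(x,0)=u_t(x,0)=0,\quad x\ge0,\qquad\qquad u(0,t)=g(t),\quad t\ge0.
\end{equation}
There are three results. None of them needs a smallness, analyticity or spectral assumption.
\begin{enumerate}[$-$]
\item Theorem \ref{thm1} states that \eqref{bq}--\eqref{data} is globally well-posed. Thus exactly one boundary value is free, although the equation is of fourth order.
\item Theorem \ref{thm2} gives a formula for the solution and for the Dirichlet-to-Neumann map.
\item Theorem \ref{thm3} bounds the solution in the whole quarter plane in terms of $\sup|g|$ and $\sup|g'|$. In particular, bounded forcing never triggers an unbounded instability.
\end{enumerate}

The number of boundary conditions is suggested by the linearized equation. The function $e^{st-ax}$ solves it if $a^4+a^2=s^2$, and for real $s>0$ only one of the four roots $a$ has positive real part. At high frequency this root belongs to the factor $\partial_t-\partial_x^2$ of $\partial_t^2-\partial_x^4$. The backward heat factor cannot be excited from the boundary of a half-line, a fact related to the lack of null controllability found in \cite{MZ,DE}.

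The main difficulty is to control large nonlinear solutions, because the conserved quantities of \eqref{bq} are not coercive. We show that for solutions starting from rest, a cube root of the Lax operator has a kernel $R(x,y)$ which satisfies a nonlinear Cauchy--Riemann equation. This equation makes certain expressions in the boundary values equal to squared $L^2$-norms. The first of them is
\begin{equation}\label{LY}
u_x-v+\tfrac13=12\int_x^\infty|R(x,y)|^2dy\ge0,\qquad\text{where } v=-\int_x^\infty u_t\,dx'.
\end{equation}
At $x=0$ these norms obey dissipative differential inequalities, which replace energy conservation. We eventually prove that \eqref{LY} is bounded, so that $u$ solves the \emph{forward} heat equation $u_t-u_{xx}=-\partial_x(u_x-v)$ with a bounded flux.

Half-line problems for integrable equations are usually studied by the method of Fokas \cite{F}. For equations with $2\times2$ Lax pairs, the unknown boundary values were characterized by contour integration of the global relation in \cite{BFS,FL}, and our uniqueness proof adapts this idea. For the KdV equation, global well-posedness in the quarter plane goes back to \cite{BW} and rests on energy estimates. For the linearly well-posed ``good'' Boussinesq equation on the half-line, local well-posedness with two boundary conditions is proved in \cite{HM,AM}, and a Riemann--Hilbert representation is given in \cite{CLgood}. For \eqref{bq}, we also mention Yurko's earlier note \cite{Y} on the half-line, and the solutions on an interval which are constructed in \cite{LRR} between small analytic states by choosing suitable boundary controls. We know of no earlier existence theorem for \eqref{bq} on the half-line with a freely prescribed boundary value.

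Several of our tools are classical. Proposition \ref{dress} is an instance of Zakharov--Shabat dressing \cite{ZS} in Fredholm determinant form \cite{PS} (see also \cite{BM,DS}). Fractional powers of Lax operators come from \cite{GD}, and identity \eqref{star} resembles the Lyapunov equation for Hankel operators used in \cite{MPT}. The Cauchy--Riemann equation and the estimates derived from it appear to be new. We do not treat general initial data (see Remark \ref{restart}) or the long-time asymptotics of the solution.

\section{Main results}

\subsection{The wavemaker problem}
Let $\R_+=[0,\infty)$. We work in the class of solutions used in \cite{C}.

\begin{definition}
A \emph{Schwartz class solution with existence time $T$} is a smooth real solution $u$ of \eqref{bq} on $\R_+\times[0,T]$ such that $(1+x)^n\partial_x^ju$ is bounded for all $n,j\ge0$. It \emph{starts from rest} if $u(x,0)=u_t(x,0)=0$ for all $x\ge0$.
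\end{definition}

Let $u$ start from rest and define $v$ as in \eqref{LY}. Integrating \eqref{bq} in $t$ and in $x$, we see that all derivatives of $u$ and $v$ decay rapidly in $x$ and that
\begin{equation}\label{sys}
u_t=v_x,\qquad v_t=u_x+(u^2)_x+u_{xxx}.
\end{equation}
Moreover, all $t$-derivatives of $u$ vanish at $t=0$. Hence $u(0,\cdot)$ necessarily belongs to
\[
\mathcal G_T=\{g\in C^\infty([0,T];\R)\,:\,g^{(n)}(0)=0\text{ for all }n\ge0\}.
\]

\begin{theorem}[Global well-posedness]\label{thm1}
For every $T>0$ and every $g\in\mathcal G_T$, there is exactly one Schwartz class solution of \eqref{bq} with existence time $T$ that satisfies \eqref{data}. The map $g\mapsto u$ is continuous from $\mathcal G_T\subset C^\infty([0,T])$ to $C^\infty([0,T];\mathcal S(\R_+))$.
\end{theorem}

Since $T$ is arbitrary, a datum $g$ given for all $t\ge0$ yields a unique global solution.

\begin{remark}\label{restart}
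Theorem \ref{thm1} also covers all initial data that can be reached from rest. If $u$ is as in the theorem and $t_0\in(0,T)$, then the data $(u,u_t)(\cdot,t_0)$ and any smooth real Dirichlet datum with the same Taylor series as $g$ at $t_0$ give a unique global solution for $t\ge t_0$. This follows by gluing at $t_0$.
\end{remark}

\subsection{The solution formula}
Let $\alpha=e^{\pi i/6}/\sqrt3$. For large $|s|$ with $|\arg s|<\pi$, let $a=s^{1/2}(1+O(s^{-1}))$ solve $a^4+a^2=s^2$, and put
\[
p=\frac a2+\frac{is}{2\sqrt3\,a}=\alpha s^{1/2}(1+O(s^{-1})),\qquad q=\frac a2-\frac{is}{2\sqrt3\,a}=\bar\alpha s^{1/2}(1+O(s^{-1})).
\]
Then
\begin{equation}\label{pq}
p+q=a,\qquad s=-i\sqrt3(p^2-q^2),\qquad p^3+\tfrac p4=-(q^3+\tfrac q4).
\end{equation}
Fix $\sigma$ so large that $\re p,\re q\ge c|s|^{1/2}$ in the sector $\Pi=\{|\arg(s-\sigma)|\le7\pi/12\}$. We will increase $\sigma$ when convenient. For $y,z\ge0$ and a bounded real function $h$, define
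\begin{equation}\label{GK}
G(y,z,t)=\frac1{2\pi i}\int_{\partial\Pi}e^{st-py-qz}\frac{ds}a,\qquad K(y,z,t)=\int_0^tG(y,z,t-t')h(t')\,dt',
\end{equation}
where $\partial\Pi$ is oriented upwards, and let $J=-(\partial_y+\partial_z)K$. Since $\overline{p(s)}=q(\bar s)$, the kernels $K$ and $J$ are Hermitian. We view them as operators on $L^2(\R_+)$, and we write $K^0=K(\cdot,0,t)$ and $J^0=J(\cdot,0,t)$. Consider the scalar Volterra equation
\begin{equation}\label{volt}
h(t)=\frac{g(t)}6+2\re\langle J^0,\beta\rangle-\langle J\beta,\beta\rangle,\qquad\beta=(I+K)^{-1}K^0.
\end{equation}
By a solution we mean a continuous real function $h$ such that $I+K(t)$ is positive definite and \eqref{volt} holds for each $t$.

\begin{theorem}[Solution formula]\label{thm2}
For every $g\in\mathcal G_T$, equation \eqref{volt} has a unique solution $h$ on $[0,T]$, and $h\in\mathcal G_T$. The solution of Theorem \ref{thm1} is
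\begin{equation}\label{tau}
u(x,t)=6\,\partial_x^2\log\tau(x,t),\qquad\tau(x,t)=\det(I+K(t))_{L^2(x,\infty)}>0.
\end{equation}
In particular, the unknown boundary values are $\partial_x^ju(0,t)=6\,\partial_x^{j+2}\log\tau(0,t)$, $j=1,2,3$.
\end{theorem}

\subsection{Uniform bounds}
We measure the size of the forcing by
\begin{equation}\label{N}
N=1+\sup_{[0,T]}\big(|g|^{1/2}+|g'|^{1/4}\big).
\end{equation}

\begin{theorem}[Uniform bounds]\label{thm3}
There is a constant $C$, independent of $g$ and $T$, such that the solution of Theorem \ref{thm1} satisfies
\begin{equation}\label{bulk}
|u|\le CN^2,\qquad0\le u_x-v+\tfrac13\le CN^3\qquad\text{on }\R_+\times[0,T].
\end{equation}
Moreover, for all $t\in[0,T]$ and all intervals $\mathcal I\subset[0,T]$ of length at most $N^{-2}$,
\begin{equation}\label{bdry}
|u_{xx}(0,t)|\le CN^4,\qquad\int_{\mathcal I}(u_x^4+v^4)(0,t')\,dt'\le CN^{10}.
\end{equation}
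\end{theorem}

The powers of $N$ are those dictated by the high-frequency scaling $u\mapsto N^2u(Nx,N^2t)$.

\subsection{Notation}
\begin{enumerate}[$-$]
\item $C,c>0$ are constants whose values may change from line to line.
\item $\zeta=e^{\pi i/3}$ and $\omega=\zeta^2$. Note that $\alpha+\bar\alpha=\zeta+\bar\zeta=1$, $\alpha=\zeta\bar\alpha$, and $\alpha-\bar\alpha=\zeta\alpha=i/\sqrt3$.
\item Inner products are linear in the first slot. $\|\cdot\|$ is the $L^2$-norm or the operator norm, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.
\item $\HH=\bigcap_nH^n(\R_+)$, and $\HH_0$ consists of the functions in $\HH$ that vanish near $0$.
\item Integral operators and their kernels are denoted by the same letter. For an operator $P$ we put $\bar Pf=\overline{P\bar f}$, and $P_{(x)}$ means that $P$ acts in the variable $x$.
\end{enumerate}

\section{The Marchenko equation}

\subsection{The function $h$}
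Estimating the integral in \eqref{GK} by absolute values gives
\begin{equation}\label{Gest}
|\partial_y^j\partial_z^lG(y,z,t)|\le C_Te^{-c(y+z)}(\sqrt t+y+z)^{-1-j-l},\qquad0<t\le T,\quad j+l\le1.
\end{equation}
Regard $\mathbf K=(K,K^0,J,J^0)$ as an element of the real Banach space of quadruples whose first and third entries are Hermitian Hilbert--Schmidt operators and whose other entries lie in $L^2$. By \eqref{Gest}, $\mathbf K$ is the time convolution $\mathbf G*h$ with a kernel such that $\|\mathbf G(t)\|\le C_Tt^{-3/4}$. Equation \eqref{volt} has the form
\[
h=g/6+\mathcal F(\mathbf G*h),
\]
where $\mathcal F$ is smooth on the open set $\{I+K>0\}$ and $\mathcal F(0)=0$.

\begin{lemma}[Local solvability]\label{local}
Let $g\in C^\infty(\R;\R)$ vanish for $t\le0$. Then \eqref{volt} has a unique maximal solution $h$ on an interval $[0,T_*)$. For $T<T_*$ we have $h\in\mathcal G_T$, and $h$ depends continuously on $g$ in $C^\infty([0,T])$. If $T_*<\infty$ and $h$ is bounded, then $I+K(T_*)$ is not invertible.
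\end{lemma}

\begin{proof}
As $t^{-3/4}$ is locally integrable, the contraction principle gives a unique local solution, and this solution can be continued as long as $\mathbf K$ has a limit in $\{I+K>0\}$. If $T_*<\infty$ and $h$ is bounded, then $\mathbf K$ is continuous up to $T_*$ and $I+K(T_*)\ge0$. This proves the last claim.

Extend $h$ by zero to $t<0$. The map $\Phi(h)=h-\mathcal F(\mathbf G*h)$, with the convolution now starting at $t=-1$, is smooth near $h$ in $C([-1,T])$. Its derivative is the identity minus a weakly singular Volterra operator, so $\Phi$ has a smooth local inverse. By translation invariance, $h(\cdot+\epsilon)=\Phi^{-1}(g(\cdot+\epsilon)/6)$ for small $|\epsilon|$. Differentiation in $\epsilon$ shows that $h$ is smooth, and that $h^{(n)}$ depends continuously on $g,\dots,g^{(n)}\in C([-1,T])$.
\end{proof}

\subsection{The function $B$}
Suppose that $h\in\mathcal G_T$ and that $A:=I+K(t)>0$ for all $t\in[0,T]$. Extend $h$ to a smooth compactly supported function on $\R_+$, and let $\hat h$ be its Laplace transform. Then
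\begin{equation}\label{Klap}
K(y,z,t)=\frac1{2\pi i}\int_{\re s=\sigma}e^{st-py-qz}\,\frac{\hat h(s)}a\,ds.
\end{equation}
So $K$ is smooth, all its derivatives are $O(e^{-c(y+z)})$, it vanishes to infinite order at $t=0$, and $J(0,0,t)=h(t)$.

The compressions of $A$ to $L^2(x,\infty)$ are uniformly positive. Hence the Marchenko equation
\begin{equation}\label{mar}
B(x,z)+K(x,z)+\int_x^\infty B(x,y)K(y,z)\,dy=0,\qquad z\ge x\ge0,
\end{equation}
has a unique solution with $B(x,\cdot)\in L^2(x,\infty)$. Shifting $y$ and $z$ by $x$ and differentiating, we see that $B$ is smooth in $(x,z,t)$ and that all its derivatives are $O(e^{-c(x+z)})$. Since $-B(x,x)$ is the value at $(x,x)$ of the resolvent kernel on $L^2(x,\infty)$, Fredholm's formula gives $\partial_x\log\tau=B(x,x)$. Put
\[
(Wf)(x)=f(x)+\int_x^\infty B(x,y)f(y)\,dy.
\]
By \eqref{mar}, the kernel of $WA-I$ vanishes above the diagonal. The same is then true of the Hermitian kernel of $WAW^*-I$. Consequently,
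\begin{equation}\label{WAW}
WAW^*=I,\qquad W^{-1}=AW^*=(WA)^*.
\end{equation}

Call $V$ a \emph{Volterra operator} if $(Vf)(x)=\int_x^\infty V(x,y)f(y)dy$, where the kernel is smooth for $y\ge x$ and all its derivatives are $O((1+y-x)^{-4/3})$. Both $W-I$ and $W^{-1}-I$ are of this type. We have
\begin{equation}\label{comm}
\partial V=-V(x,x)+V_x,\qquad V\partial=-V(x,x)-V_y.
\end{equation}
Sums of Volterra operators and differential operators with $C_b^\infty$ coefficients therefore form an algebra $\mathfrak A$, which acts on $\HH$. Their formal adjoints preserve $\HH_0$.

\begin{proposition}[Dressing]\label{dress}
The function $u=6\partial_x^2\log\tau$ is a Schwartz class solution that starts from rest and depends continuously on $h$. Its Dirichlet value is $u(0,t)=6h(t)-6\mathcal F(\mathbf K(t))$. Moreover,
\begin{equation}\label{inter}
W(\partial^3+\tfrac14\partial)=LW,\qquad W_t=-i\sqrt3(HW-W\partial^2),
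\end{equation}
where
\[
L=\partial^3+\frac{1+2u}4\partial+\frac{u_x}4+\frac{iv}{4\sqrt3},\qquad H=\partial^2+\frac u3.
\]
\end{proposition}

\begin{proof}
Let $L_0=\partial^3+\frac14\partial$. By \eqref{pq} and \eqref{Klap}, the operators $L_0$ and $\partial_t+i\sqrt3\partial^2$ commute with $A$ on $\HH_0$. Hence $L:=WL_0W^{-1}\in\mathfrak A$ satisfies
\[
L=WL_0AW^*=WAL_0W^*=(W^{-1})^*L_0W^*=-L^*\qquad\text{on }\HH_0.
\]
The right-hand side does not move supports to the left, so the Volterra part of $L$ vanishes. Thus $L$ is a formally skew-adjoint differential operator. In the same way, $W(\partial_t+i\sqrt3\partial^2)W^{-1}=\partial_t+i\sqrt3H$ for a differential operator $H$.

By \eqref{comm}, $W\partial W^{-1}=\partial+V_1$, where $V_1$ is a Volterra operator with
\begin{equation}\label{V1}
V_1(x,x)=-\tfrac d{dx}B(x,x)=-u/6.
\end{equation}
Squaring and cubing, we find that $H$ and $L$ have the stated form for some exponentially decaying function $v$, which is real by skew-adjointness. The operators $L$ and $\partial_t+i\sqrt3H$ commute, because they are conjugate to commuting operators. The coefficients of $\partial$ and $1$ in their commutator give \eqref{sys}, and hence \eqref{bq}. The decay, the initial conditions and the continuous dependence follow from \eqref{Klap} and \eqref{mar}.

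Finally, $B(x,x)=-K(x,x)+\langle(I+K^x)^{-1}K^x(\cdot,0),K^x(\cdot,0)\rangle$, where $K^x(y,z)=K(x+y,x+z)$. The $x$-derivative of this expression at $x=0$ is $h-\mathcal F(\mathbf K)$.
\end{proof}

\section{The kernel $R$}\label{secR}

In this section $u$ is as in Proposition \ref{dress}, $g=u(0,\cdot)$, and $N$ is given by \eqref{N}.

\subsection{A cube root of the Lax operator}
Let $b=1/(2\sqrt3)$ and define
\[
\theta(p)=(p+ib)^{2/3}(p-2ib)^{1/3}=\big(p^3+\tfrac p4+2ib^3\big)^{1/3},\qquad p\in\C\setminus[-ib,2ib],
\]
with $\theta(p)\sim p$ at infinity. The constant $2ib^3$ is chosen so that $\arg\theta=\pi/6$ on the whole right side of the cut. On the left side $\arg\theta=5\pi/6$. Cauchy's formula therefore gives
\begin{equation}\label{nu}
p-\theta(p)=\int_0^\infty e^{-py}\nu(y)\,dy\quad(\re p>0),\qquad\nu(y):=-\frac{\sqrt3}{2\pi}\int_{-b}^{2b}e^{i\xi y}|\theta(i\xi)|\,d\xi.
\end{equation}
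All derivatives of $\nu$ are $O((1+|y|)^{-4/3})$, and $\nu(-y)=\overline{\nu(y)}$. Expanding \eqref{nu} at $p=\infty$, we get $\nu(0)=-1/12$ and $\nu'(0)=-i/(36\sqrt3)$.

Let $R_0(x,y)=\nu(y-x)$ for $x,y\ge0$, let $V_0$ be the Volterra operator with this kernel, and put $D_0=\partial+V_0$. Then $D_0e^{-px}=-\theta(p)e^{-px}$ for $\re p\ge0$, where on the cut $\theta$ takes its values from the right. Define
\[
D=WD_0W^{-1}=\partial+V\in\mathfrak A.
\]
This operator satisfies $D^3=L-2ib^3$.

\begin{lemma}[Cauchy--Riemann equation]\label{CR}
The kernel of $V$ is the restriction to $y\ge x$ of a smooth Hermitian kernel $R(x,y,t)$ on $\R_+^2$ with the following properties.
\begin{enumerate}[$(a)$]
\item All derivatives of $R$ are $O((1+|x-y|)^{-4/3})$, and all derivatives of $R-R_0$ are $O(e^{-cx}(1+|x-y|)^{-4/3})$. At $t=0$ we have $R=R_0$.
\item $D_{(x)}R=\zeta\bar D_{(y)}R$ and $R_t=-i\sqrt3(H_{(x)}-H_{(y)})R$.
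\item On the diagonal,
\[
\rho(x):=R(x,x)=-\frac u6-\frac1{12},\qquad R_x(x,x)=-\frac{u_x}{12}+\frac{i(\frac13-v)}{12\sqrt3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $\HH_0$, the operator $D_0A+AD_0^*$ is the integral operator with the smooth Hermitian kernel $S=R_0+(D_{0(x)}+\bar D_{0(y)})K$. By \eqref{WAW}, $V+V^*=D+D^*=WSW^*$ on $\HH_0$. So we may take $R=W_{(x)}\bar W_{(y)}S$, and $(a)$ follows from the decay of $K$ and $B$.

The kernel $S$ is a superposition of exponentials $e^{-px-qy}$, and each of them satisfies
\[
\theta(p)=\zeta\,\overline{\theta(\bar q)}.
\]
For those in $R_0$ we have $p=\bar q=i\xi$, and the relation holds because $\arg\theta(i\xi)=\pi/6$. For those in \eqref{Klap}, the ratio $\theta(p)/\overline{\theta(\bar q)}$ is a cube root of $-1$ by \eqref{pq}, and it tends to $\alpha/\bar\alpha=\zeta$ as $s\to\infty$. It follows that $D_{0(x)}S=\zeta\bar D_{0(y)}S$. We also have $S_t=-i\sqrt3(S_{xx}-S_{yy})$. Applying $W_{(x)}\bar W_{(y)}$ and using \eqref{inter}, we obtain $(b)$.

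By \eqref{V1}, $\rho=-u/6+\nu(0)$, and $2\re R_x(x,x)=\rho_x$. On the diagonal, the second equation in $(b)$ reads $\rho_t=2\sqrt3\,\frac d{dx}\im R_x(x,x)$. Since $\rho_t=-v_x/6$ and $R_x(x,x)\to-\nu'(0)$ as $x\to\infty$, this proves $(c)$.
\end{proof}

By $(a)$, $R$ is a bounded self-adjoint operator that maps $L^2(\R_+)$ into $\HH$. Only $H_{(x)}-H_{(y)}$ matters in $(b)$, so in this section and in Section \ref{secU} we shift $H$ by a constant and write $H=\partial^2-2\rho$. We need two further derivatives,
\[
d=D-R=\partial-V^*,\qquad\nabla=D-\alpha R=d+\bar\alpha R=\partial+\bar\alpha V-\alpha V^*.
\]
The operator $\nabla$ differs from $\partial$ by a bounded skew-adjoint operator. Since $(V^*f)(x)=\int_0^xR(x,y)f(y)dy$, the powers of $d$ are local at $x=0$. Let
\[
e_j=\bar d_{(y)}^{\,j}R(\cdot,0),\qquad\kappa_{jl}=(d^je_l)(0),\qquad\kappa_j=\kappa_{j0},\qquad\gamma_{jl}=\langle e_l,e_j\rangle,\qquad E_j=\|e_j\|^2.
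\]
The matrices $(\kappa_{jl})$ and $(\gamma_{jl})$ are Hermitian, $\kappa_0=\rho(0)$, and $\kappa_1=R_x(0,0)$. For $f\in L^2$ we have $(d^jRf)(0)=\langle f,e_j\rangle$. Direct differentiation shows that, at $x=0$,
\begin{equation}\label{jets}
df=f',\qquad Hf=d^2f-\kappa_0f,\qquad(Hf)'=d^3f-\bar\kappa_1f.
\end{equation}

\begin{lemma}[Identities]\label{ids}
We have $\nabla_{(x)}R=\zeta\bar\nabla_{(y)}R$. For $f\in\HH$,
\begin{align}
\nabla Rf+\zeta R\nabla f&=-\zeta f(0)e_0,\label{star}\\
R_tf&=-i\sqrt3\big(HRf-RHf+f(0)e_1-f'(0)e_0\big).\label{Rt}
\end{align}
For $j,l\ge0$,
\begin{equation}\label{alg}
\gamma_{jl}=-\zeta\kappa_{j+1,l}-\bar\zeta\kappa_{j,l+1},\qquad\bar\zeta\gamma_{j+1,l}+\zeta\gamma_{j,l+1}=-\kappa_j\bar\kappa_l.
\end{equation}
With dots denoting $t$-derivatives, $\dot\kappa_0=2\sqrt3\im\kappa_2$ and
\begin{align}
\dot E_0&=-3E_1-2\sqrt3\,\kappa_0\im\big((1+\zeta)\kappa_1\big),\label{E0}\\
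\dot E_1&=-3E_2-2\sqrt3\im\big(\zeta\kappa_2\bar\kappa_1+\gamma_{01}\bar\kappa_1+\kappa_{11}\kappa_1\big).\label{E1}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{CR}$(b)$ and $\alpha=\zeta\bar\alpha$. Integration by parts in $y$ then gives \eqref{star}. It also gives \eqref{Rt}.

Let $\Gamma(x,y)$ be the kernel of $R^2$, so that $\gamma_{jl}=d_{(x)}^j\bar d_{(y)}^{\,l}\Gamma(0,0)$. Substituting $D=d+R$ in Lemma \ref{CR}$(b)$, we get $\Gamma=-\zeta d_{(x)}R-\bar\zeta\bar d_{(y)}R$. Next, \eqref{star} with $f=R(\cdot,y)$ gives
\[
\bar\zeta\nabla_{(x)}\Gamma+\zeta\bar\nabla_{(y)}\Gamma=-e_0(x)\overline{e_0(y)}.
\]
Here $\nabla$ may be replaced by $d$, because $\bar\zeta\bar\alpha+\zeta\alpha=0$. Applying $d_{(x)}^j\bar d_{(y)}^{\,l}$ to these two identities at $(0,0)$ proves \eqref{alg}.

The formula for $\dot\kappa_0$ follows from Lemma \ref{CR}$(b)$ and \eqref{jets}. By \eqref{Rt},
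\[
\Gamma_t=-i\sqrt3\big((H_{(x)}-H_{(y)})\Gamma+e_1(x)\overline{e_0(y)}-e_0(x)\overline{e_1(y)}\big).
\]
Evaluating this and its $\partial_x\partial_y$-derivative at $(0,0)$ with the help of \eqref{jets}, we find
\[
\dot E_0=2\sqrt3\im(\gamma_{20}-\kappa_0\kappa_1),\qquad\dot E_1=2\sqrt3\im(\gamma_{31}-\bar\kappa_1\gamma_{01}-\kappa_{11}\kappa_1).
\]
By \eqref{alg}, $\gamma_{20}=-\omega E_1-\zeta\kappa_1\kappa_0$ and $\gamma_{31}=-\omega E_2-\zeta\kappa_2\bar\kappa_1$. This gives \eqref{E0} and \eqref{E1}.
\end{proof}

The first identity in \eqref{alg} with $j=l=0$, together with Lemma \ref{CR}$(c)$, is \eqref{LY} at $x=0$. The equations in Lemma \ref{CR}$(b)$ are preserved when $R$ is restricted to $[x,\infty)^2$. Hence Lemma \ref{ids} also holds with $0$ replaced by any base point $x\ge0$, and this proves \eqref{LY} for all $x$.

\subsection{Estimates at the boundary}

\begin{proposition}\label{apriori}
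There is an absolute constant $C$ such that, on $[0,T]$ and for all intervals $\mathcal I\subset[0,T]$ of length at most $N^{-2}$,
\[
E_0\le CN^3,\qquad E_1\le CN^5,\qquad|\kappa_2|+|\kappa_{11}|\le CN^4,\qquad\int_{\mathcal I}|\kappa_1|^4dt\le CN^{10}.
\]
In particular, \eqref{bdry} holds and $|\partial_t(u_x-v)(0,t)|\le C(N^5+N^2|\kappa_1|)$.
\end{proposition}

\begin{proof}
By \eqref{alg} and the Cauchy--Schwarz inequality,
\[
|\kappa_j|^2\le2(E_jE_{j+1})^{1/2},\qquad E_0\le2|\kappa_1|,\qquad E_1\le(E_0E_2)^{1/2}+|\kappa_0\kappa_1|.
\]
The first and third inequalities give $E_1\le C(E_0E_2)^{1/2}$. Then the second gives $E_0\le CE_0^{1/8}E_2^{3/8}$. Therefore
\begin{equation}\label{interp}
E_0+|\kappa_1|\le CE_2^{3/7},\qquad E_1\le CE_2^{5/7}.
\end{equation}
Next, \eqref{alg} gives $\kappa_2=\zeta\kappa_{11}-\bar\zeta\gamma_{10}$. Since $\kappa_{11}$ is real and $\im\kappa_2=\dot\kappa_0/(2\sqrt3)$,
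\begin{equation}\label{k2}
|\kappa_2|+|\kappa_{11}|\le C\big(|\dot\kappa_0|+(E_0E_1)^{1/2}\big).
\end{equation}
Young's inequality yields, for an absolute constant $C_1$,
\[
C|\kappa_1|(E_0E_1)^{1/2}\le CE_2^{1/4}(E_0^{2/3}E_1)^{3/4}\le E_2+C_1E_0^{2/3}E_1.
\]
So \eqref{E1} implies $\dot E_1\le-2E_2+C_1E_0^{2/3}E_1+C|\dot\kappa_0||\kappa_1|$. Put
\[
\mathcal E=E_1+\tfrac15C_1E_0^{5/3}.
\]
By \eqref{E0}, the terms $E_0^{2/3}E_1$ cancel in $\dot{\mathcal E}$. Using \eqref{interp}, $|\kappa_0|\le CN^2$ and $|\dot\kappa_0|\le CN^4$, we obtain
\[
\dot{\mathcal E}\le-2E_2+CN^2E_2^{5/7}+CN^4E_2^{3/7}\le-E_2+CN^7.
\]
By \eqref{interp}, $E_2\ge c\,\mathcal E^{7/5}$, and $\mathcal E(0)$ is an absolute constant because $R=R_0$ at $t=0$. Hence $\mathcal E\le CN^5$ on $[0,T]$, and $\int_{\mathcal I}E_2\,dt\le CN^5$. The four estimates now follow from \eqref{k2} and $|\kappa_1|^4\le4E_1E_2$.

The last assertions follow from Lemma \ref{CR}$(c)$, \eqref{LY}, \eqref{E0}, and the identity $\rho_{xx}(0)=2(\re\kappa_2+\kappa_0^2+\kappa_{11})$.
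\end{proof}

\section{Spectral analysis}

\subsection{The eigenfunction at the boundary}
In this subsection, $u$ is an \emph{arbitrary} Schwartz class solution that starts from rest, $g=u(0,\cdot)$, and $L,H$ are the differential operators of Proposition \ref{dress}. By \eqref{sys}, $L$ commutes with $\partial_t+i\sqrt3H$.

For $|k|\ge k_0$, where $k_0$ is a large absolute constant, let $p=k-\frac1{12k}+O(k^{-3})$ be the holomorphic solution of $p^3+p/4=k^3$. Suppose that $\psi$ satisfies
\begin{equation}\label{psi}
L\psi=-k^3\psi,\qquad\psi_t=-i\sqrt3(H-p^2)\psi,\qquad\psi(x,0)=e^{-px}.
\end{equation}
Put $U=u+\frac12$ and $\eta=\frac{u_x}{12}-\frac{iv}{4\sqrt3}$, so that $\eta_x=\frac{u_{xx}}{12}-\frac{ig'}{4\sqrt3}$ at $x=0$. From now on these functions are evaluated at $x=0$. The vector $\mathsf y=(\psi,-\psi_x/k,\psi_{xx}/k^2)^T|_{x=0}$ solves
\begin{equation}\label{yode}
\mathsf y_t=-i\sqrt3\left[\begin{pmatrix}U/3&0&k^2\\k^2-\eta/k&-U/6&0\\\eta_x/k^2&k^2+\bar\eta/k&-U/6\end{pmatrix}-(p^2+\tfrac16)I\right]\mathsf y,\qquad\mathsf y(0)=\begin{pmatrix}1\\p/k\\p^2/k^2\end{pmatrix}.
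\end{equation}
We use \eqref{yode} to define $\mathsf y$ for all $|k|\ge k_0$. It is holomorphic in $k$ and of size $O(e^{C|k|^2})$.

Write $\mathsf y=\sum_{j=0}^2Y_j(1,\omega^j,\omega^{2j})^T$. Since $p^2+\frac16=k^2+O(k^{-2})$, we get $Y(0)=(1,0,0)+O(k^{-2})$ and
\begin{equation}\label{Yode}
\dot Y_j=s_jY_j+\sum_{l=0}^2F_{jl}Y_l,\qquad s_0=0,\quad s_1=3\omega k^2,\quad s_2=3\zeta k^2,
\end{equation}
where $F=O(1+|\eta|/|k|+|\eta_x|/|k|^2)$ with a constant depending only on $\sup|g|$, and
\begin{equation}\label{F}
\begin{aligned}
F_{00}&=\frac v{6k}+O\Big(\frac{1+|\eta_x|}{|k|^2}\Big),\\
F_{j0}&=-\frac i{\sqrt3}\Big(\frac U2-\frac{2i\im(\omega^{-j}\eta)}k+\frac{\omega^j\eta_x}{k^2}\Big),\qquad j=1,2.
\end{aligned}
\end{equation}
Note that $\im(\omega^{-1}\eta)=-(u_x-v)/(8\sqrt3)$ and $\im(\omega^{-2}\eta)=(u_x+v)/(8\sqrt3)$.

\begin{lemma}[Asymptotics of $Y$]\label{Ylem}
Let $\Sigma=\{|k|\ge k_0,\ -3\pi/4\le\arg k\le5\pi/12\}$ and $m(t)=\frac16\int_0^tv(0,t')dt'$. Then
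\begin{equation}\label{Yas}
|Y_0-1-m(t)/k|+|Y_1|+|Y_2|\le C|k|^{-2},\qquad k\in\Sigma,\quad t\in[0,T].
\end{equation}
The constant depends only on upper bounds for $T$ and for the norms $\|g\|_{C^1}$, $\|\eta\|_{L^2}$, $\|u_{xx}\|_{L^1}$, $\|u_x-v\|_{W^{1,1}}$ of the boundary values on $[0,T]$.
\end{lemma}

\begin{proof}
On the arc $|k|=k_0$, the estimate follows from Gronwall's inequality. On the two boundary rays of $\Sigma$ we have $\re s_1\le0$ and $\re s_2\le-c|k|^2$. Since $F$ is bounded in $L^1(0,T)$, it follows that $Y$ is bounded there, and that $Y_0$ is bounded in $W^{1,1}(0,T)$. The damping in the equation for $Y_2$ and the Cauchy--Schwarz inequality give $Y_2=O(k^{-2})$.

By \eqref{F}, $F_{10}Y_0$ is the sum of a function bounded in $W^{1,1}$ and a function that is $O(k^{-2})$ in $L^1$. An integration by parts therefore gives $\int_0^te^{s_1(t-t')}F_{10}Y_0\,dt'=O(k^{-2})$. By Gronwall's inequality, $Y_1=O(k^{-2})$. The equation for $Y_0$ now proves \eqref{Yas} on $\partial\Sigma$.

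Next let $|\arg k|\le7\pi/24$ and let $|k|$ be large. Among the roots $l$ of $l^3+l/4=-k^3$, the root $-p$ has strictly the smallest real part. In the rescaled variables $(\psi,-\psi_x/k,\psi_{xx}/k^2)$, the terms of $L\psi=-k^3\psi$ that contain $u$ or $v$ are $O(1/k)$ in $L^1(\R_+)$. The usual Volterra equation from $x=+\infty$ (compare \cite[Section 3]{C}) thus gives a solution with $\psi e^{px}\to1$ as $x\to\infty$, for which $\mathsf y=(1,1,1)^T+O(1/k)$. The function $\psi_t+i\sqrt3(H-p^2)\psi$ solves the same equation in $x$ and is $o(e^{-px})$ together with its $x$-derivatives, so it vanishes. Hence \eqref{psi} holds, and $Y$ is bounded for $|\arg k|\le7\pi/24$.

The rest of $\Sigma$ consists of two sectors of opening less than $\pi/2$. By the Phragm\'en--Lindel\"of principle, $Y$ is bounded in $\Sigma$. Now $k^2(Y_0-1-m/k,Y_1,Y_2)$ grows at most polynomially in $\Sigma$. A second application of the principle bounds it by its supremum over $\partial\Sigma$.
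\end{proof}

\subsection{Global existence}

\begin{proposition}\label{global}
In Lemma \ref{local}, $T_*=\infty$.
\end{proposition}

\begin{proof}
Suppose that $T_*<\infty$. Proposition \ref{dress} gives a solution $u$ with $u(0,t)=g(t)$ for $t<T_*$. By Proposition \ref{apriori}, the norms in Lemma \ref{Ylem} stay bounded as $T\uparrow T_*$. So \eqref{Yas} holds with one constant for all $t<T_*$, and $m$ is bounded.

For $\re s\ge\sigma$, let $p=p(s)$, and let $k=p+O(1/p)$ solve $k^3=p^3+p/4$. Then $3\bar\zeta k^2=s+O(1)$. If $\sigma$ is large, this implies $-\pi/12<\arg k<5\pi/12$ and $k\in\Sigma$. By \eqref{inter}, the function $\psi=We^{-px}$ satisfies \eqref{psi}. By \eqref{Klap} and \eqref{mar},
\[
B(x,x)=-\frac1{2\pi i}\int_{\re s=\sigma}e^{st-qx}\psi(x,t)\frac{\hat h(s)}a\,ds.
\]
Differentiation at $x=0$ yields
\[
\frac{g(t)}6=\frac1{2\pi i}\int_{\re s=\sigma}e^{st}\,\frac{q\psi-\psi_x}a\Big|_{x=0}\hat h(s)\,ds.
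\]
By \eqref{Yas}, the factor in the integrand is $1+m(t)/(\alpha s^{1/2})+O(1/s)$, uniformly for $\re s\ge\sigma$ and $t<T_*$. It is holomorphic in $s$. By the Paley--Wiener theorem, it equals $1+\hat\phi_t(s)$, where $\phi_t(t')$ is the sum of $m(t)/(\alpha\sqrt{\pi t'})$ and a function bounded in $L^2(0,T_*)$. Hence
\[
h(t)+\int_0^t\phi_t(t-t')h(t')\,dt'=\frac{g(t)}6,\qquad\sup_{t<T_*}\|\phi_t\|_{L^{3/2}(0,T_*)}<\infty.
\]
It follows that $|h(t)|^3\le C+C\int_0^t|h|^3dt'$, so $h$ is bounded.

By \eqref{Gest}, $K$ is now continuous up to $t=T_*$ and is $O(e^{-c(y+z)})$. Therefore the Fredholm series for $\tau(0,t)$ is continuous up to $T_*$. Integrating \eqref{bq} twice from $x=+\infty$ gives
\[
6\,\partial_t^2\log\tau(0,t)=g+g^2+u_{xx}(0,t),
\]
which is bounded by Proposition \ref{apriori}. Thus $\tau(0,T_*)\ne0$, and $I+K(T_*)$ is invertible. This contradicts Lemma \ref{local}.
\end{proof}

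\subsection{Uniqueness of the boundary values}

\begin{proposition}\label{uniq}
Two Schwartz class solutions that start from rest and have the same Dirichlet value on $[0,T]$ also have the same values of $u_x,u_{xx},u_{xxx}$ at $x=0$.
\end{proposition}

\begin{proof}
Let $\delta$ denote the difference between quantities associated with the two solutions. The functions
\[
\xi_1=\im(\omega^{-1}\delta\eta),\qquad\xi_2=\im(\omega^{-2}\delta\eta),\qquad\xi_3=\delta\eta_x=\delta u_{xx}/12
\]
are real and smooth, and they vanish at $t=0$. Let $n(t)=\max_j\sup_{[0,t]}|\xi_j|$. Then $\delta F=O(n/|k|)$. Constants in this proof may depend on the two solutions.

Let $\Omega=\{|k|\ge k_1,\ -3\pi/4\le\arg k\le\pi/4\}$. By Lemma \ref{Ylem}, if $k_1$ is large, then the ratios $w_j=Y_j/Y_0$, $j=1,2$, are holomorphic and $O(k^{-2})$ in $\Omega$. With $w_0=1$, they solve the Riccati equations $\dot w_j=s_jw_j+\sum_l(F_{jl}-w_jF_{0l})w_l$. Subtracting, we get
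\[
\partial_t\delta w_j=s_j\delta w_j+\delta F_{j0}+\Xi_j,\qquad\delta w_j(0)=0,\qquad|\Xi_j|\le C\big(|\delta w|+n|k|^{-3}\big),
\]
where $\Xi_j$ is holomorphic in $\Omega$. On the two rays of $\partial\Omega$, both $\re s_1$ and $\re s_2$ are at most $-c|k|^2$. Gronwall's inequality therefore gives $|\delta w|\le Cn(t)|k|^{-3}$ on $\partial\Omega$, and the Phragm\'en--Lindel\"of principle extends this bound to $\Omega$. Thus $|\Xi_j|\le Cn(t)|k|^{-3}$ in $\Omega$. By Cauchy's theorem,
\begin{equation}\label{cauchy}
\int_{\partial\Omega}k\,\delta w_j\,dk=\int_{\partial\Omega}k\,\Xi_j\,dk=0.
\end{equation}

Orient $\partial\Omega$ from $e^{-3\pi i/4}\infty$ to $e^{\pi i/4}\infty$. For $t>0$ and $j=1,2$,
\[
\int_{\partial\Omega}e^{s_jt}dk=e^{\pi ij/6}\sqrt{\frac\pi{3t}},\qquad\int_{\partial\Omega}e^{s_jt}\frac{dk}k=\pi i.
\]
Let $I^{1/2}f(t)=\int_0^t(\pi(t-t'))^{-1/2}f(t')dt'$ and $X_j=\partial_tI^{1/2}\xi_j$. Inserting Duhamel's formula for $\delta w_j$ into \eqref{cauchy} and using \eqref{F}, we find
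\[
\frac\pi{\sqrt3}\Big(\frac2{\sqrt3}e^{\pi ij/6}I^{1/2}\xi_j-\omega^j\int_0^t\xi_3\,dt'\Big)=\int_{\partial\Omega}k\int_0^te^{s_j(t-t')}\Xi_j(t',k)\,dt'\,dk.
\]
We differentiate this in $t$. The term coming from the upper limit of the inner integral vanishes by \eqref{cauchy}. The other term is bounded by $C\int_0^tn(t')\int_{\partial\Omega}|e^{s_j(t-t')}|\,|dk|\,dt'$. Hence
\[
\Big|\tfrac2{\sqrt3}e^{\pi ij/6}X_j-\omega^j\xi_3\Big|\le CI^{1/2}n,\qquad j=1,2.
\]
The numbers $e^{\pi i/6}$ and $\omega$ are linearly independent over $\R$, so the inequality for $j=1$ controls both of the real quantities $X_1$ and $\xi_3$. The inequality for $j=2$ then controls $X_2$. Since $\xi_j=I^{1/2}X_j$ and $I^{1/2}n$ is nondecreasing, we conclude that $n\le CI^{1/2}n$. Hence $n=0$. So $u_x$, $v$ and $u_{xx}$ agree at $x=0$, and by \eqref{sys} so does $u_{xxx}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
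Extend $g$ smoothly beyond $T$ and by zero to $t<0$. By Lemma \ref{local} and Proposition \ref{global}, equation \eqref{volt} has a unique solution on $[0,T]$, which lies in $\mathcal G_T$ and depends continuously on $g$. By Proposition \ref{dress}, formula \eqref{tau} defines a Schwartz class solution that satisfies \eqref{data} and depends continuously on $g$. Any other such solution has the same four boundary values by Proposition \ref{uniq}, and so it coincides with $u$ by Lemma \ref{ucp}. \qed

\section{Bounds in the quarter plane}\label{secU}

We return to the notation of Section \ref{secR}. It remains to prove \eqref{bulk}.

\subsection{The norm of $R$}

\begin{lemma}\label{Rnorm}
There is an absolute constant $C_0$ such that $\|R\|\le M:=C_0N$ for $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\lambda\notin\R$ satisfy $|\lambda|\ge M$ and $|\im\lambda|\le|\lambda|/2$, where $C_0\ge2\|R_0\|+1$ will be chosen below. Then $\re\lambda^2\ge|\lambda|^2/2$ and $\|(\omega\lambda-R)^{-1}\|\le2/|\lambda|$. Put
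\[
\chi=(\lambda-R)^{-1}e_0\in\HH,\qquad r=r(\lambda,t)=\chi(0)=\lambda^{-1}\big(\kappa_0+\langle(\lambda-R)^{-1}e_0,e_0\rangle\big).
\]
We derive an ordinary differential equation for $r$. By \eqref{Rt}, \eqref{jets} and Lemma \ref{CR}$(b)$,
\[
(\lambda-R)\chi_t=-i\sqrt3\big((\lambda-R)H\chi-e_2+\kappa_0e_0+re_1-\chi'(0)e_0\big).
\]
The value of $(\lambda-R)^{-1}e_l$ at $0$ is the complex conjugate of that of $d^l(\bar\lambda-R)^{-1}e_0$. Therefore
\begin{equation}\label{rP}
r_t=-i\sqrt3\big(P(\lambda)-\overline{P(\bar\lambda)}\big),\qquad P(\lambda):=(d^2\chi)(0)-r\,(d\chi)(0).
\end{equation}

By Lemma \ref{ids}, $\nabla e_0=\zeta(e_1+\alpha Re_0)$. On the other hand, \eqref{star} gives
\[
\nabla e_0=\nabla(\lambda-R)\chi=-\zeta(\omega\lambda-R)\nabla\chi+\zeta re_0.
\]
Since $d=\nabla-\bar\alpha R$, we obtain
\begin{equation}\label{dchi}
d\chi=-\bar\alpha\lambda\chi+\bar\alpha e_0+f,\qquad f:=(\omega\lambda-R)^{-1}(re_0-e_1-\alpha Re_0).
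\end{equation}
Suppose that $|r|\le|\lambda|/4$. By the resolvent identity and Proposition \ref{apriori},
\[
f=\frac{re_0-e_1}{\omega\lambda}+R\tilde f,\qquad\|\tilde f\|\le\frac C{|\lambda|}\Big(\|e_0\|+\frac{\|e_1\|}{|\lambda|}\Big)\le\frac{CN^{3/2}}{|\lambda|}.
\]
Recalling that $(d^jR\tilde f)(0)=\langle\tilde f,e_j\rangle$, we deduce that $f(0)=O(N^2+|\kappa_1|/|\lambda|)$ and $(df)(0)=O(N^3+|\kappa_1|)$. Two applications of \eqref{dchi} now give
\[
P(\lambda)=\bar\alpha^2\lambda^2r+\bar\alpha\lambda r^2+O(|\lambda|N^2+|\kappa_1|).
\]
The same formula holds at $\bar\lambda$, and $r(\bar\lambda)=\overline{r(\lambda)}$. So \eqref{rP} becomes
\[
r_t=-\lambda^2r-\lambda r^2+O(|\lambda|N^2+|\kappa_1|).
\]
At $t=0$ we have $|r|\le C$. By Proposition \ref{apriori}, $\int_{\mathcal I}|\kappa_1|dt\le CN$ on intervals of length at most $N^{-2}$. As long as $|r|\le|\lambda|/4$, it follows that
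\[
|r(t)|\le C+C\int_0^te^{-|\lambda|^2(t-t')/4}\big(|\lambda|N^2+|\kappa_1|\big)dt'\le C_2N,
\]
where $C_2$ does not depend on $C_0$. We choose $C_0>4C_2$. By continuity, $|r|\le C_2N$ on all of $[0,T]$.

Since $R-R_0$ is compact, any point $\mu$ of the spectrum of $R$ with $|\mu|>M$ is an eigenvalue, and a corresponding eigenfunction $\varphi$ lies in $\HH$. As $r$ stays bounded when $\lambda\to\mu$, the spectral measure of $e_0$ has no atom at $\mu$. Thus $\mu\varphi(0)=\langle\varphi,e_0\rangle=0$. Now \eqref{star} gives $(\mu+\zeta R)\nabla\varphi=0$, and hence $\nabla\varphi=0$. In other words,
\[
\varphi'(x)=-\bar\alpha\mu\varphi(x)+\int_0^xR(x,y)\varphi(y)\,dy,\qquad\varphi(0)=0.
\]
This forces $\varphi=0$, which is a contradiction.
\end{proof}

\subsection{A differential inequality in $x$}

\begin{lemma}\label{xineq}
The function $E(x)=\int_x^\infty|R(x,y)|^2dy$ satisfies
\[
E_x+\frac32\rho^2\le ME-\frac{3E^2}{8M^2},\qquad x\ge0.
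\]
\end{lemma}

\begin{proof}
Restriction to $[x,\infty)$ does not increase $\|R\|$ and preserves Lemma \ref{ids}, so it suffices to treat $x=0$.

We first show that $\Delta:=\nabla R$ is Hilbert--Schmidt. By Lemma \ref{CR}$(a)$, it differs from $\Delta_0=D_0R_0-\alpha R_0^2$ by a Hilbert--Schmidt operator. By \eqref{nu} and $\theta(i\xi)=\sqrt3\alpha|\theta(i\xi)|$, the kernel of $D_0R_0$ is $\alpha\int_\R\nu(z-x)\nu(y-z)dz$. Hence
\[
\Delta_0(x,y)=\alpha\int_{-\infty}^0\nu(z-x)\nu(y-z)\,dz.
\]
This is a product of two Hilbert--Schmidt operators, because $\int|y||\nu(y)|^2dy<\infty$.

Let $\vartheta_n(x)=\vartheta(x-n)$, where $\vartheta$ is a smooth real function equal to $1$ for $x\le0$ and to $0$ for $x\ge1$. Put $R^{[n]}=\vartheta_nR\vartheta_n$. The operators $\vartheta_n'R$ and $[V,\vartheta_n]$ have bounded Hilbert--Schmidt norms and tend strongly to zero. So $\nabla_{(x)}R^{[n]}\to\Delta$ weakly in $L^2(\R_+^2)$. By symmetry, $\bar\nabla_{(y)}R^{[n]}\to\bar\nabla_{(y)}R=\bar\zeta\Delta$ weakly. Integrating by parts in $x$ in the first term and in $y$ in the second, we get
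\begin{multline*}
\langle\nabla_{(x)}R^{[n]},\bar\nabla_{(y)}R\rangle-\langle\bar\nabla_{(y)}R^{[n]},\nabla_{(x)}R\rangle\\
=\langle\vartheta_ne_0,\nabla e_0\rangle-\langle\nabla e_0,\vartheta_ne_0\rangle,
\end{multline*}
since the terms containing $\nabla_{(x)}\bar\nabla_{(y)}R$ cancel. In the limit $n\to\infty$, this gives
\[
2\im\langle\nabla e_0,e_0\rangle=-\sqrt3\|\Delta\|_{\HS}^2.
\]
We also have $2\re\langle\nabla e_0,e_0\rangle=-\rho^2$ and $e_1=\bar\zeta\nabla e_0-\alpha Re_0$. Therefore
\[
E_x=-\rho^2+2\re\langle e_1,e_0\rangle=-\tfrac32\rho^2-\tfrac32\|\Delta\|_{\HS}^2-\langle Re_0,e_0\rangle.
\]
Finally, \eqref{star} applied to $Rf$ gives $\Delta Rf+\zeta R\Delta f=-\zeta\langle f,e_0\rangle e_0$. Thus $E\le2M\|\Delta\|_{\HS}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
The bounds \eqref{bdry} are contained in Proposition \ref{apriori}. By that proposition and Lemma \ref{xineq},
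\[
E(x,t)\le\max\{E(0,t),\tfrac83M^3\}\le CN^3.
\]
By \eqref{LY}, this is the second estimate in \eqref{bulk}. Integrating the inequality of Lemma \ref{xineq} and using $u=-6\rho-\frac12$, we also obtain
\begin{equation}\label{uloc}
\int_x^{x+1/N}u(x',t)^2dx'\le CN^3,\qquad x\ge0,\quad t\in[0,T].
\end{equation}
By \eqref{sys} and \eqref{LY}, $u_t-u_{xx}=-12E_x$. We apply Duhamel's formula with the Dirichlet heat kernel $\mathsf G$ of the half-line, starting at $t_0=\max\{0,t-N^{-2}\}$. The contribution of $u(\cdot,t_0)$ vanishes if $t_0=0$, and is $O(N^2)$ by \eqref{uloc} otherwise. The contribution of the boundary datum is at most $\sup|g|\le N^2$. After an integration by parts, the contribution of the source is at most
\[
12\sup E\int_{t_0}^t\int_0^\infty|\partial_y\mathsf G(x,y,t-t')|\,dy\,dt'\le CN^3\sqrt{t-t_0}\le CN^2.
\]
Hence $|u|\le CN^2$. \qed

\appendix

\section{Unique continuation from the boundary}

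The following lemma is a consequence of a standard Carleman argument (compare \cite{SS}), which we include for completeness.

\begin{lemma}\label{ucp}
Two Schwartz class solutions $u,\tilde u$ that start from rest and have the same values of $\partial_x^ju(0,t)$ for $0\le j\le3$ and $t\in[0,T]$ are equal.
\end{lemma}

\begin{proof}
The difference $w=u-\tilde u$ solves $w_{tt}-w_{xxxx}=((1+u+\tilde u)w)_{xx}$. By this equation, $w$ vanishes to infinite order at $x=0$ and at $t=0$. So it remains smooth when extended by zero to $x<0$ and to $t<0$.

Fix $\epsilon>0$, and let $\phi=e^{-\epsilon x}-t/T$ and $P_\pm=\partial_t\pm\partial_x^2$. Let $f$ be real, smooth and supported in a fixed compact subset of $\R^2$, and put $F=e^{\lambda\phi}f$. We have $e^{\lambda\phi}P_\pm f=(\mathsf S+\mathsf A)F$, where $\mathsf S=\pm(\partial_x^2+\lambda^2\phi_x^2)-\lambda\phi_t$ is symmetric and $\mathsf A=\partial_t\mp\lambda(2\phi_x\partial_x+\phi_{xx})$ is antisymmetric. Hence
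\[
\|e^{\lambda\phi}P_\pm f\|^2\ge\langle[\mathsf S,\mathsf A]F,F\rangle=\iint\big(4\lambda\phi_{xx}F_x^2+(4\lambda^3\phi_x^2\phi_{xx}-\lambda\phi_{xxxx})F^2\big)dx\,dt.
\]
For large $\lambda$, the right-hand side is at least $c\lambda(\|e^{\lambda\phi}f\|^2+\|e^{\lambda\phi}f_x\|^2)$. Applying this to $P_-$, and then to $P_+$ with $f$ and with $f_x$, we get
\[
\lambda^2\sum_{j=0}^2\|e^{\lambda\phi}\partial_x^jf\|^2\le C\|e^{\lambda\phi}(\partial_t^2-\partial_x^4)f\|^2.
\]
Let $\delta>0$ and take $f=\vartheta(\phi)w$, where $\vartheta$ is smooth, vanishes on $(-\infty,\delta]$, and equals $1$ on $[2\delta,\infty)$. This function has compact support in $\{t<T\}$, and $(\partial_t^2-\partial_x^4)f$ differs from $((1+u+\tilde u)f)_{xx}$ only where $\phi\le2\delta$. For large $\lambda$ we obtain $\|e^{\lambda\phi}f\|\le Ce^{2\lambda\delta}$. Thus $w=0$ where $\phi>2\delta$. Letting $\delta\to0$ and then $\epsilon\to0$ completes the proof.
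\end{proof}

\end{document}
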